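\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The seepage line in the dam problem]{Boundary regularity and generic smoothness of the seepage line for the dam problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free boundary of the dam problem is described, in any dimension, where it reaches a sloping or an overhanging seepage face. In three dimensions it is shown to be a $C^{1,\kappa}$ surface with $C^{1,\kappa}$ boundary there, for almost every water level. In dimension $n$ the same holds outside an $\cH^{n-3}$-null set. The proof uses no frequency formula.
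\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the intersection of the free and the fixed boundary in the stationary dam problem
\begin{equation}\label{dam}
\begin{cases}
p\in H^1(D\cap U),\quad p\ge0,\quad p=0\ \text{ on } S,\\
0\le\chi\le1,\quad \chi=1\ \text{ a.e. in }\{p>0\},\\
\int_{D}(\nabla p+\chi e_n)\cdot\nabla\zeta\le0\quad\text{for all }\zeta\in C_c^\infty(U)\text{ with }\zeta\ge0\text{ on }S.
\end{cases}
\end{equation}
Here $D\subset\R^n$ is the porous medium, $e_n$ points upward, and $p$ is the pressure. The set $U$ is open, and the \emph{seepage face} $S=\partial D\cap U$ is a smooth hypersurface exposed to the air, with $D$ on one side and outer normal $\nu$. This is the local form of the standard weak formulation \cite{BKS,AG,CC}; see also \cite{Al1}. The wet set, the free boundary and the \emph{seepage line} are
$$\Omega=\{p>0\},\qquad \Gamma=\partial\Omega\cap D\cap U,\qquad \Sigma=\overline\Gamma\cap S.$$

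If $S$ is a vertical wall which is dry at the top, the Baiocchi transform \cite{Ba} turns \eqref{dam} into an obstacle problem with zero Dirichlet data. Then $\Gamma$ is $C^1$ up to the wall and tangent to it \cite{SU}, and Indrei \cite{In} extended this theorem to fully nonlinear operators. The reduction is lost as soon as the face is not vertical. For such faces Alt and Gilardi \cite{AG} determined the behavior of $\Gamma$ in the plane. To my knowledge no analogue was available for $n\ge3$, where $\Sigma$ is a second free boundary, lying inside $S$.

Call $z\in S$ \emph{sloping} if $\nu_n(z)>0$ and \emph{overhanging} if $\nu_n(z)<0$. An overhanging point is \emph{capped} if some segment $(z,z+ae_n]$, $a>0$, lies in $D\cap U$ and $\chi=0$ near its upper end. For $z\in\Sigma$ this is automatic when the vertical ray from $z$ first leaves $D\cap U$ at a sloping point of $S$ (Remark \ref{cap}).

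A family of solutions $(p^s,\chi^s)$, $0<s<1$, is \emph{rising} if for every $s$ and every compact $K\subset\Omega^s$ there is $c>0$ such that
\begin{equation}\label{rise}
p^{s'}-p^s\ge c\,(s'-s)\quad\text{on }K\text{ for all }s'\in(s,1).
\end{equation}
In particular the family is ordered. The model case is an ordered family obtained by raising the reservoirs by $s$, in which each wet component borders a reservoir. Then $p^{s'}-p^s$ is non-negative and harmonic in $\Omega^s$ and equals $s'-s$ on the reservoir beds, which gives \eqref{rise}. The main result is the following.

\begin{thm}[Generic regularity, \S\ref{generic}]\label{main}
Let $n\ge3$ and let $(p^s,\chi^s)$ be a rising family. For almost every $s$, and for $\cH^{n-3}$-almost every $z\in\Sigma^s$ which is sloping or capped, $\overline{\Gamma^s}$ is near $z$ a $C^{1,\kappa}$ hypersurface with boundary $\Sigma^s$, for some $\kappa>0$. In particular, if $n=3$, then for almost every $s$ this holds at every such point.
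\end{thm}

Some levels have to be excluded, since for an individual solution $\Sigma$ can be a Cantor set of positive $\cH^{n-1}$ measure (Remark \ref{ex}). Individual solutions are described by the next three theorems, which hold for all $n\ge2$.

\begin{thm}[Law of contact, \S\ref{contact}]\label{law}
For every $z\in\Sigma$,
$$p(X)=\nu_n(z)^+\dist(X,S)+o(|X-z|)\quad\text{as }D\ni X\to z.$$
\end{thm}

\begin{thm}[Vertical intersection, \S\ref{contact}]\label{over}
Let $z\in\Sigma$ be overhanging and capped. Either $D\setminus\Omega$ has density zero at $z$ ($z$ is \emph{singular}), or near $z$ the set $\overline\Gamma$ is a $C^{1,\kappa}$ hypersurface with boundary $\Sigma$, whose tangent planes along $\Sigma$ are vertical.
\end{thm}

\begin{thm}[Tangential intersection, \S\ref{regular}]\label{slope}
Let $z\in\Sigma$ with $\nu_n(z)=\cos\beta$, $0\le\beta<\pi/2$, and let $0<\alpha<\frac12-\frac\beta\pi$. Near $z$ one has $D=\{x_n<\psi(x')\}$ and $\Omega=\{x_n<\phi(x')\}$, where $\phi\le\psi$, $\phi\in C^{1,\alpha}$ and $p\in C^{1,\alpha}(\overline\Omega)$. Moreover, one of the following holds.
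\begin{enumerate}
\item[(i)] ($z$ is \emph{regular}) Near $z$, $\Sigma$ is a $C^{1,\kappa}$ manifold of dimension $n-2$ separating the wetted part of $S$ from the dry part. If $\xi\in T_zS$ is its unit normal pointing to the dry part, then
$$\sup_{B'_r(z')}(\psi-\phi)=r^{1+\gamma+o(1)},\qquad \gamma=\frac12-\frac1\pi\arctan\frac{\xi_n}{\nu_n(z)}.$$
\item[(ii)] ($z$ is \emph{degenerate}) $\sup_{B'_r(z')}(\psi-\phi)=O(r^{2-\epsilon})$ for every $\epsilon>0$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} shows that the singular and the degenerate points are $\cH^{n-3}$-null for almost every $s$. At points where $\nu_n=0$, nothing is claimed beyond Theorem \ref{law}.

Interior regularity of $\Gamma$ was studied by Alt \cite{Al2} and Caffarelli \cite{Ca1}. Chang-Lara and Savin \cite{CS} found that the detachment of a Bernoulli free boundary from a wall is governed by the Signorini problem. For a tumor growth model with a free boundary condition of the present type, Bevilacqua and Carducci \cite{BC} proved $C^{1,\alpha}$ regularity at an obstacle by linearizing to an \emph{oblique} Signorini problem. For that linear problem, the dichotomy (i)--(ii) and the formula for $\gamma$ are due to Fern\'andez-Real and Ros-Oton \cite{FR1}, who built on \cite{CRS}. Theorem \ref{slope} is the counterpart of these results for \eqref{dam}, and serves here mainly as a step toward Theorem \ref{main}.

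Generic regularity was conjectured for the obstacle problem by Schaeffer \cite{Sc}. See \cite{Mo,FRS,Ki} for results in low dimensions, and \cite{FR2,FT} for the Signorini problem. These works rest on monotonicity formulas of Monneau or Almgren type. No such formula is known for \eqref{dam} at a sloping face, or even for its linearization.

Two steps take their place. First, the size of a solution is measured against the difference $h$ of two members of the family, rather than against a power of the radius. A Liouville theorem with the weight $h$ shows that the quotient decays like $r^{2-\epsilon}$ at degenerate points. Hence two degenerate points at distance $r$ occur at levels differing by $O(r^{2-\epsilon})$. In three dimensions this falls just short, because $S$ has dimension two. The second step is an alternative at each scale: either the set of points which are degenerate for some level has a hole, or the solution shrinks by a large factor. Many holes lower the dimension of this set, and many shrinkings raise the exponent above two.

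On an overhanging face, the improvement of monotonicity in \cite[Lemma 3.1]{In} is adapted to an oblique condition. It shows that the dry set is star-shaped about nearby points which stay dry sufficiently longer.

\section{Preliminaries}

Points are written $X=(x',x_n)$, and $B'_r$ is a ball of $\R^{n-1}$. Extend $p$ and $\chi$ by zero to $U\setminus D$. Then \eqref{dam} says that
$$\mathfrak m=\Delta p+\partial_n\chi$$
is a non-negative measure supported on $S$. The next lemma is classical.

\begin{lem}\label{basic}
The function $p$ is locally Lipschitz and subharmonic in $U$, and harmonic in $\Omega$. In $D\cap U$ one has $\partial_n\chi\le0$. A vertical segment in $D\cap U$ whose upper end is wet is entirely wet.
\end{lem}

\begin{proof}
In $D\cap U$, $\Delta p=-\partial_n\chi$. Thus $p$ is continuous, harmonic in $\Omega$, and therefore subharmonic, which gives $\partial_n\chi\le0$. Below a wet ball $\chi=1$, so $p$ is harmonic there, and hence positive. Comparison with a harmonic replacement gives $p\le C\dist(\cdot,S)$ locally. Finally, the radial derivative of the spherical means of $p$ is at most $1$. So $\sup_{B_{r/2}(X)}p\le Cr$ if $p(X)=0$ and $B_r(X)\subset D\cap U$. The Lipschitz bound follows from the interior gradient estimate.
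\end{proof}

The following facts about $w\ge0$ with $\Delta w=f\one_{\{w>0\}}$, $1\le f\le C$, will be used \cite{Ca2,Bl,KN,PSU}. For $|\omega|=1$ let $w_\omega=\frac12((X\cdot\omega)^+)^2$.
\begin{itemize}
\item[(O1)] One has $\sup_{B_r(X)}w\ge cr^2$ for $X\in\overline{\{w>0\}}$, and $\sup_{B_r(X)}w\le Cr^2$ for $X\in\partial\{w>0\}$. Quadratic rescalings about free boundary points, along which $f\to1$, subconverge in $C^1_{loc}$ to an entire solution with $f=1$ having $0$ on its free boundary.
\item[(O2)] Such a limit is convex. If its zero set has positive measure, its blow-up at $0$ is some $w_\omega$. Otherwise it is a homogeneous quadratic polynomial.
\item[(O3)] There is a small $\eta_0>0$ such that if $f=1$ and $|w-w_\omega|\le2\eta_0$ in $B_1$, then in $B_{1/2}$ the free boundary is a smooth graph, $w$ is smooth up to it with universal bounds, and $w\asymp\dist(\cdot,\{w=0\})^2$.
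\end{itemize}

\section{The law of contact and vertical intersection}

\subsection{Technical tools}
For $z\in S$ let $k(z)=\limsup_{D\ni X\to z}p(X)/\dist(X,S)$. This function is upper semicontinuous.

\begin{lem}\label{k}
For $z\in S$ one has $p=k(z)\dist(\cdot,S)+o(|X-z|)$ in $D$. If $z\in\Sigma$, then $k(z)\le\nu_n(z)^+$.
\end{lem}

\begin{proof}
Let $G$ be positive and harmonic in $D$ near $z$, with $G=0$ on $S$ and $|\nabla G(z)|=1$. For $Y\in S$ near $z$ put $k_Y(r)=\sup_{D\cap B_r(Y)}p/G$. The function $k_Y(r)G-p$ is non-negative and superharmonic in $D\cap B_r(Y)$. If it is at least $\lambda r$ on a ball of radius $\theta r$ in this set, Hopf's barrier gives
\begin{equation}\label{hopf}
k_Y(r/2)\le k_Y(r)-c(\theta)\lambda.
\end{equation}
Since $k_z(r)\downarrow k(z)$ and $p$ is Lipschitz, this forces $k_z(r)G-p=o(r)$ in $D\cap B_{r/2}(z)$. The first claim follows.

Suppose that $k(z)>k'>\nu_n(z)^+$, and replace $p$ by $p(z+r\,\cdot)/r$. For $Y$ in the rescaled face with $|Y|<1$, put $y=-(X-Y)\cdot\nu(Y)$ and
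$$\Psi=k'y+\eta\,(ny^2-|X-Y|^2).$$
This function is harmonic. If $\eta$ is small and then $r$ is small, we have $|\nabla\Psi|^2+\partial_n\Psi>0$ in $B_1(Y)$, and $\Psi\le p$ on $\partial(D\cap B_1(Y))$ by the first claim. Testing the equation with $\zeta=(\Psi-p)^+\in H^1_0(D\cap B_1(Y))$ yields
$$\int_{\{p>0\}}|\nabla\zeta|^2+\int_{\{p=0<\Psi\}}\big(|\nabla\Psi|^2+(1-\chi)\partial_n\Psi\big)=0.$$
The second integrand is positive, so $\zeta=0$. Thus $p>0$ on the inner normal segment at $Y$. These segments cover $D\cap B_{1/2}$, so $z\notin\Sigma$.
\end{proof}

A cylinder $Z=B'\times(a_0,a_1)\Subset U$ is \emph{admissible} if $S\cap\overline Z$ is a smooth graph $x_n=\psi(x')$ over $\overline{B'}$ with $a_0<\psi<a_1$, and $\chi=0$ near the top of $Z$. Sloping points and capped points lie in admissible cylinders.

\begin{lem}\label{bai}
In an admissible cylinder, $w(X)=\int_{x_n}^{a_1}p(x',\tau)\,d\tau$ satisfies
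$$\Delta w=f\one_{\{w>0\}},\qquad f\ge1,\qquad \{w>0\}\cap D=\Omega,\qquad\chi=\one_\Omega.$$
Above $S$ and on $\{w=0\}$ one may take $f=1$. Elsewhere, with $k$ and $\nu_n$ evaluated at $(x',\psi(x'))$:
\begin{enumerate}
\item[(a)] if $S$ is sloping, $f=1$ on vertical lines meeting $D\setminus\Omega$, and $f=k/\nu_n$ on the others;
\item[(b)] if $S$ is overhanging, $f=1+k/|\nu_n|$.
\end{enumerate}
In particular $f\to1$ at each point of $\Sigma$.
\end{lem}

\begin{proof}
Integrating $\Delta p+\partial_n\chi=\mathfrak m$ from the top gives $\Delta w=\chi+q\one_{\{x_n<\psi\}}$, where $q\ge0$ is the projection of $\mathfrak m$ to $B'$. Let $\sigma=|x_n-\psi(x')|$, and test \eqref{dam} with $\zeta(x')(1-\sigma/\epsilon)^+$. An integration by parts gives
$$\int\zeta\,dq=\frac1\epsilon\int_{B'}\zeta\,(1+|\nabla\psi|^2)\,p(x',\psi\mp\epsilon)\,dx'\mp\frac1\epsilon\int_{D\cap\{\sigma<\epsilon\}}\zeta\chi+O(\epsilon),$$
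with the upper signs in the sloping case. By Lemma \ref{k} and dominated convergence, $q=k/|\nu_n|\mp\chi_S$, where $\chi_S$ is the trace of the vertically monotone function $\chi$.

Thus $q$ is bounded and $\Delta w=0$ a.e. on $\{w=0\}$, so that $\chi=0$ there. Lemma \ref{basic} gives $\{w>0\}\cap D=\Omega$. On a line which is wet next to $S$ one has $\chi_S=1$. On a line which is dry just below a sloping face one has $k=0$, and hence $q=0$. This proves (a) and (b). The last claim follows from Lemma \ref{k}.
\end{proof}

\subsection{Theorems \ref{law} and \ref{over}}\label{contact}

\begin{prop}\label{c1}
Near a sloping point $z\in\Sigma$ one has $\Omega=\{x_n<\phi(x')\}$ with $\phi\in C^1$, $p\in C^1(\overline\Omega)$, and $\nabla p=-\nu_n\nu$ on $\Sigma$. Away from $\Sigma$, the function $p$ is smooth up to $\partial\Omega$, and $|D^i\nabla p|\le C_i\dist(\cdot,\Sigma)^{-i}$. Moreover,
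\begin{equation}\label{fb}
|\nabla p|^2+\partial_np=0\ \text{ on }\Gamma,\qquad |\nabla p|^2+\partial_np\ge0\ \text{ on }\partial\Omega\cap S.
\end{equation}
\end{prop}

\begin{proof}
Let $X_j\in\overline\Omega\setminus\Sigma$ tend to $z$, let $z_j\in\Sigma$ be nearest points, and put $d_j=|X_j-z_j|$ and $y=-X\cdot\nu(z)$. Any limit of $w_j=w(z_j+d_j\,\cdot)/d_j^2$ has a convex zero set, which contains $\{y\le0\}$ and has $0$ on its boundary. Hence $w_j\to\frac12(y^+)^2$ and $p_j=-\partial_nw_j\to\nu_n(z)y^+$. Let $Y$ be a limit of $(X_j-z_j)/d_j$. If $y(Y)>0$, then $p_j$ converges smoothly near $Y$.

Let $y(Y)=0$. The part of the rescaled face in $B_{1/2}(Y)$ is connected and misses the closure of the free boundary. So it is either entirely wetted or entirely dry. Choose $\rho$, independent of $j$, so that vertical lines through $B_\rho(Y)$ meet this part. In the wetted case, $p_j$ is harmonic in the portion of $B_\rho(Y)$ below the face and vanishes on the face. In the dry case, $f=1$ in $B_\rho(Y)$ and (O3) applies. In both cases $p_j$ is uniformly smooth up to the boundary of its positivity set in $B_{\rho/2}(Y)$.

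Since the sequence was arbitrary, this proves the derivative bounds and $\nabla p(X_j)\to-\nu_n\nu(z)$. The same holds at nearby points of $\Sigma$. Thus $\nabla p$ is continuous on $\overline\Omega$ and $\partial_np\le-c$ near $z$. The level sets $\{p=t\}$ are then graphs which converge in $C^1$ as $t\downarrow0$, and the limit is the graph of $\phi$. On $\Gamma$ one has $D^2w=\omega\otimes\omega$, with $\omega$ the unit normal, which gives the equality in \eqref{fb}. The inequality is $k/\nu_n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Use Lemma \ref{k} if $\nu_n(z)\le0$, and Proposition \ref{c1} otherwise.
\end{proof}

\begin{rem}\label{cap}
Suppose that the vertical ray from an overhanging $z\in\Sigma$ first leaves $D\cap U$ at a sloping point $z^+\in S$. If $z^+\in\overline\Omega$, then the points just below $z^+$ are wet, by Theorem \ref{law} in case $z^+\in\Sigma$. Lemma \ref{basic} then gives $z\notin\Sigma$. Hence $z^+\notin\overline\Omega$, and $z$ is capped by Lemma \ref{bai}.
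\end{rem}

\begin{proof}[Proof of Theorem \ref{over}]
By Lemma \ref{basic}, $\partial\{w>0\}$ consists of $\Gamma\cup\Sigma$ and the vertical segments below $\Sigma$. By Theorem \ref{law}, the blow-ups of $w$ at $z$ do not depend on $x_n$. If $z$ is singular, (O1) and (O2) show that they are all homogeneous quadratic polynomials; this will be used in \S\ref{generic}. Suppose that $z$ is not singular. Then some blow-up is $w_\omega$, by (O2) and a diagonal argument.

For $X\in\partial\{w>0\}$ let
$$\cE(X,r)=\min_\omega r^{-2}\sup_{B_r}|w(X+\cdot)-w_\omega|.$$
If $\cE(X,r)\le\eta_0$ and $f\le1+\epsilon$ in $B_r(X)$, with $\epsilon$ small, then
\begin{equation}\label{flat}
\cE(X,\rho r)\le C\rho+C\sqrt\epsilon/\rho\qquad(\sqrt\epsilon\le\rho\le1/4).
\end{equation}
To see this, rescale to $X=0$, $r=1$ and, as in \cite{Bl}, compare $w$ with the solution $\tilde w$ having $f=1$ and the same boundary values. Then $|w-\tilde w|\le C\epsilon$. By (O1) and (O3), $\tilde w$ has a free boundary point within $C\sqrt\epsilon$ of $0$. Its Taylor expansion at that point gives \eqref{flat}.

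Since $f\to1$ at $z$, \eqref{flat} can be iterated with a fixed $\rho=\rho_1$. Thus there is $r_1$ such that $\cE(X,\rho_1^ir_1)\le\eta_0$ for all $i\ge0$ and all $X\in\partial\{w>0\}$ near $z$. By (O1), $\{w=0\}\cap B_R(X)$ contains a ball of radius $cR$ for each $R\le r_1$. Upward translates of this ball also lie in $\{w=0\}$.

Let $Y\in S$ be within $Cr$ of such a point $X$. Then $D\cap B_R(Y)$ contains a dry ball of radius $cR$ whenever $Cr\le R\le r_1$. Applying \eqref{hopf} with $\lambda=ck_Y(R)$ at these scales gives $k(Y)\le Cr^{\kappa_1}$ for some $\kappa_1>0$. By Lemma \ref{bai}(b), $f\le1+Cr^{\kappa_1}$ in $B_r(X)$ for every free boundary point $X$ of $w$ near $z$. (If $X$ is below $S$, use the point of $\Sigma$ above it.)

Now \eqref{flat} with $\rho\approx r^{\kappa_1/4}$ gives $\cE(X,r)\le Cr^\kappa$ for all small $r$. Hence the optimal directions converge to a $C^\kappa$ field $\omega(X)$, and by (O1) the set $\partial\{w>0\}$ is a $C^{1,\kappa}$ hypersurface with this normal. It is vertical below $S$, and therefore along $\Sigma$. Since $\nu_n\ne0$, it crosses $S$ transversally.
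\end{proof}

\section{Tangential intersection and blow-ups}

\subsection{Technical tools}
Fix a sloping $z\in\Sigma$, and write $x=x'$. In a small cylinder, Proposition \ref{c1} gives $\{p>t\}=\{x_n<-\Theta(x,t)\}$ for $0\le t\le t_0$, with $\Theta\in C^1$ and $\Theta_t\ge c$. Put
$$\cA(\nabla\Theta)=1-\frac{1+|\nabla_x\Theta|^2}{\Theta_t},\qquad T=\{t=0\},\qquad Q_r(x)=B'_r(x)\times(0,r).$$
Since $|\nabla p|^2+\partial_np=-\cA/\Theta_t$, the equation $\Delta p=0$ and \eqref{fb} become
$$\Delta_x\Theta+\partial_t\cA(\nabla\Theta)=0\ \text{ for }t>0,\qquad\min\{\Theta+\psi,-\cA(\nabla\Theta)\}=0\ \text{ on }T.$$
The equation can be solved for $\Theta_{tt}$. Hence there is a smooth function
$$\Theta_*=-\psi+(1+|\nabla\psi|^2)t+\theta_2(x)t^2+\theta_3(x)t^3+\theta_4(x)t^4,$$
depending only on $\psi$, which satisfies it up to $O(t^3)$. Note that $\cA(\nabla\Theta_*)=0$ on $T$. The function $v=\Theta-\Theta_*$ has $v(\cdot,0)=\psi-\phi$, and
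\begin{equation}\label{v}
\Delta_xv+\partial_t(\ell\cdot\nabla v)=Lv=O(t^3),\qquad \min\{v,-\ell\cdot\nabla v\}=0\ \text{ on }T.
\end{equation}
Here $\ell=\int_0^1\nabla\cA(\nabla\Theta_*+\sigma\nabla v)\,d\sigma$ has $\ell_t\ge c$, and $L=a_{ij}\partial_{ij}+\mathbf c\cdot\nabla$ is uniformly elliptic. All coefficients are smooth functions of $(x,t,\nabla v)$.

Let $\Lambda=\{x:v(x,0)=0\}$, so that $\partial\Lambda$ is the projection of $\Sigma$. Let $d$ be the distance to $\partial\Lambda\times\{0\}$. Proposition \ref{c1} gives
\begin{equation}\label{unif}
|D^i\nabla v|\le Cd^{-i}\quad(i=0,1,2),\qquad |\nabla v|\to0\ \text{ as }d\to0.
\end{equation}
Thus the linear Schauder estimates, Dirichlet or oblique, apply at scale $d$.

A \emph{uniform family} is a set of such functions $v$, for one face and one cylinder, for which \eqref{unif} and $\Theta_t\ge c$ hold uniformly. A single $v$ is an example. All constants below are uniform in such a family. Base points range over a smaller ball, and radii are at most a small $r_0$. Put
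$$M_x(r)=\sup_{Q_r(x)}|v|+r^4,\qquad v_{x,r}=\frac{v((x,0)+r\,\cdot)}{M_x(r)}.$$

At $x_0\in\partial\Lambda$, with $\mathbf g=\nabla\psi(x_0)$, the frozen field $\ell$ is $(2\mathbf g,1)/(1+|\mathbf g|^2)$. The linear map $(x,t)\mapsto(x,\mathbf g\cdot x-(1+|\mathbf g|^2)t)$ sends $\{t>0\}$ to the tangent half-space of $D$. It takes the frozen operator to $\Delta$, and $\ell$ to $e_n-2\nu_n\nu$. Choose orthonormal coordinates, again called $(x,t)$, in which this half-space is $\{t>0\}$. The frozen problem becomes
\begin{equation}\label{lin}
\Delta v=0\ \text{ for }t>0,\qquad\min\{v,-Bv\}=0\ \text{ on }T,\qquad B=\partial_t-b\cdot\nabla_x,
\end{equation}
where $-\nu_nb$ is the tangential part of $e_n$.

A \emph{global solution} of \eqref{lin} is a locally Lipschitz function on $\{t\ge0\}$ which satisfies it, the boundary condition referring to the trace of the locally bounded harmonic function $Bv$. Then $Bv\le Ct$ on bounded sets, and $v$ is smooth up to $T\setminus\partial\Lambda$. For a unit vector $\xi\in T$, an example is
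$$P^\xi=-\im\zeta^{1+\gamma},\qquad\zeta=-x\cdot\xi+it,\qquad\gamma=\tfrac12+\tfrac1\pi\arctan(b\cdot\xi).$$
A \emph{profile} at $x_0$ is a positive multiple $P$ of some $P^\xi$, written in the variables of \eqref{v}, with $\sup_{Q_1}|P|=1$. For $t>0$, $\nabla_xP$ is a positive multiple of a fixed unit vector, the \emph{direction} of $P$. Since $|b|=\tan\beta$ at $z$, we may assume that all degrees $1+\gamma$ lie in a compact subset of $(1+\alpha,\mu_0)$, for some $\mu_0<2$.

The next lemma is a variant of the approximation lemma of \cite{ACS}. Inequalities for $\partial_\ell g$ on $T$ are required of all limits of the forward difference quotients.

\begin{lem}\label{strip}
There are $K\ge1$ and $\epsilon_0>0$, depending only on $n$, $\alpha$ and the bounds for $a_{ij}$ and $\ell$, with the following properties. Let $|\mathbf c|\le\epsilon_0t^{\alpha-1}$, $\delta\le\delta_0:=1/(16K)$ and $\lambda>0$.
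\begin{enumerate}
\item[(a)] Let $g\ge-\lambda$ be lower semicontinuous on $\overline{Q_2}$, with $Lg\le\lambda t^{\alpha-1}$ in $Q_2$ and $\partial_\ell g\le\lambda$ on $T\cap\{g<0\}$. If $g\ge4K\delta\lambda$ on $\{t=\delta\}$, then $g\ge2K\lambda t$ on $B'_1\times[0,\delta]$.
\item[(b)] If $g\in C(\overline{Q_2})$, $Lg\ge-\lambda t^{\alpha-1}$, and $\partial_\ell g\ge-\lambda$ on $T\cap\{g>0\}$, then
$$\sup_{Q_1}g^+\le\sup_{Q_2\cap\{t\ge\delta\}}g^++4K\delta\Big(\sup_{Q_2}g^++\lambda\Big).$$
\item[(c)] If $0\le g\in C(\overline{Q_4})$, $Lg=0$, and $\partial_\ell g\ge0$ on $T\cap\{g>0\}$, then $\sup_{Q_1}g\le Cg(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in B'_1$ let $\Psi=|x-y|^2-K(t+t^{1+\alpha})$ on $B'_1(y)\times(0,\delta)$. For $\epsilon_0$ small and $K$ large, $L\Psi\le-t^{\alpha-1}$ and $\partial_\ell\Psi\le-1$ on $T$. The function $g+2\lambda\Psi$ is non-negative on the top and on the side. It has no interior minimum. At a negative minimum on $T$ one would have $g<0$, and so $\partial_\ell(g+2\lambda\Psi)<0$, which is impossible. Taking $x=y$ proves (a). Part (b) is (a) applied to a constant minus $g$.

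For (c), let $g(0,1)=1$. Harnack's inequality gives $g\le Ct^{-m}$ in $Q_3$ for some $m>0$. Let $(2-|x|)^mg$ attain its maximum over $\overline{Q_2}$ at $X=(x,t)$, and put $\rho=(2-|x|)/4$. Then $g\le2^mg(X)$ in $Q_{2\rho}(x)$. By (b), $g(X)\le C(\delta\rho)^{-m}+2^{m+2}K\delta g(X)$. Now choose $\delta$ small.
\end{proof}

\begin{lem}\label{lip}
One has $\sup_{Q_r(x)}|\nabla v|\le CM_x(2r)/r$. The same holds for global solutions, at every scale and without the term $r^4$.
\end{lem}

\begin{proof}
Rescale so that $|v|,|Lv|\le1$ in $Q_2$. As $v\ge0$ on $T$, a barrier gives $v\ge-Ct$ in $Q_{7/4}$. Let $y\in\Lambda\cap B'_{3/2}$ and $\rho\le1/16$, so that $v+C\rho\ge0$ in $Q_{4\rho}(y)$.

If $v/\rho$ were large at one point of $Q_{2\rho}(y)\cap\{t\ge\delta_0\rho\}$, it would be large on this whole set, by Harnack's inequality. Lemma \ref{strip}(a) for $v-\rho$ would then give $v(y,0)\ge\rho$, which is false. So Lemma \ref{strip}(b) shows that $N(\rho)=\sup_{Q_\rho(y)}v^+$ satisfies $N(\rho)\le C\rho+\frac14N(2\rho)$. Hence $N(\rho)\le C\rho$, and $|v|\le C\dist(\cdot,\Lambda)$ in $Q_{5/4}$. The interior and oblique gradient estimates at scale $\dist(\cdot,\Lambda)$ finish the proof.
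\end{proof}

For $h\equiv1$ the following result is essentially contained in \cite{FR1}. The weight allows growth of almost cubic order.

\begin{prop}\label{liou}
Let $v\not\equiv0$ be a global solution with $v(0)=0$. Let $h>0$ be harmonic in $\{t>0\}$ and smooth up to $T\setminus\Lambda$, with $Bh=0$ there. Put $H(R)=h(0,R)$, and suppose that for some $\mu\in(1,2)$
$$\sup_{Q_R}|v|\le CR^\mu H(R)\qquad(R\ge1).$$
Then $v$ is a positive multiple of $-t$ or of a horizontal translate of some $P^\xi$.
\end{prop}

\begin{proof}
By the Poisson representation, $H(R)/R$ is non-increasing. Thus $v=O(R^{\mu+1})$. If $\Lambda=T$, odd reflection gives $v=t\,l(x)$ with $l$ affine. Since $l\le0$, it is constant. Assume from now on that $\Lambda\ne T$.

\emph{Step 1: $v$ is convex in $x$.} Fix $a\in T$, and let $g=2v-v(\cdot+a)-v(\cdot-a)$ and $N(R)=\sup_{Q_R}g^+$. At points of $T$ where $g>0$ we have $v>0$, and so $Bg\ge0$. Lemma \ref{strip}(b) and the interior estimates give, for large $R$,
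$$N(R)\le C_\delta|a|^2R^{\mu-2}H(R)+4K\delta N(2R).$$
Iterating with $4K\delta=1/16$ yields $N(R)\le C|a|^2R^{\mu-2}H(R)$. Set $h=0$ on $\Lambda$, which makes $h$ lower semicontinuous. By Harnack's inequality, Lemma \ref{strip}(a) applies in $Q_{2R}$ to $C'|a|^2R^{\mu-2}h-g$, with $C'$ large and independent of $R$. Letting $R\to\infty$ gives $g\le0$.

\emph{Step 2: blow-down.} The set $\Lambda$ is convex. Let $\cC\ne T$ be its recession cone, and fix $\mu'\in(\mu,2)$. Let $R_j$ maximize $R^{-\mu'}H(R)^{-1}\sup_{Q_R}|v|$ over $[j,\infty)$. By Lemma \ref{lip}, along a subsequence,
$$v(R_j\,\cdot)/\sup_{Q_{R_j}}|v|\to\bar v\not\equiv0,\qquad h(R_j\,\cdot)/H(R_j)\to\bar h.$$
Here $\bar v$ is a global solution which is convex in $x$ and vanishes on $\cC$, and $\sup_{Q_R}|\bar v|\le R^{\mu'}\bar h(0,R)$ for $R\ge1$. Since $\Lambda/R_j\to\cC$, we have $B\bar v=B\bar h=0$ on $T\setminus\cC$. For $\bar h$ this uses Lemma \ref{strip}(c) locally.

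Suppose that $\cC$ has empty interior, say $\cC\subset\{x_1=0\}$. The harmonic function $\Upsilon=-\log|x_1+it|-b_1\arg(x_1+it)$ is $+\infty$ on $T\cap\{x_1=0\}$, and $B\Upsilon=0$ on the rest of $T$. Take $C_R$ with $\Upsilon+C_R\ge0$ in $Q_{2R}$. Apply Lemma \ref{strip}(a) to $\bar h+\epsilon(\Upsilon+C_R)-c\,\bar h(0,R)$, and let $\epsilon\to0$. This gives $\bar h(0,R)\le C\bar h(0,1)$ for large $R$. By Lemma \ref{lip}, $B\bar v$ grows sublinearly. Its trace vanishes a.e., so $B\bar v\equiv0$. Then $\bar v$ is constant in the direction $(-b,1)$. It therefore extends to a non-negative entire harmonic function vanishing at $0$, a contradiction.

\emph{Step 3: $\cC$ is a half-space.} The contact set of $\bar v$ is exactly $\cC$. Otherwise, by convexity, $\bar v$ would have zero Cauchy data on an open subset of $T$. Also $\bar v_{tt}=-\Delta_x\bar v\le0$, and $\bar v_t\le0$ on the interior of $\cC$, so $\bar v\le0$ on $\cC\times[0,\infty)$. Convexity now gives $\partial_a\bar v\le0$ for every $a\in\cC$.

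Let $a\in\partial\cC$, and suppose that $\partial_a\bar v\not\equiv0$. Then $\bar v-\bar v(\cdot+a)$ is positive for $t>0$. For $a'\notin\cC$ close to $a$, Lemma \ref{strip}(a) applies to $\bar v-\bar v(\cdot+a')$. Indeed, where this function is negative on $T$, the translate is positive and has zero oblique derivative. We obtain $\bar v(a',0)\le\bar v(0)=0$, a contradiction. Hence $\partial_a\bar v\equiv0$ and $-a\in\cC$. So $\partial\cC$ lies in the proper subspace $\cC\cap(-\cC)$, and $\cC$ is a half-space.

\emph{Step 4.} After a translation, $\Lambda=\{x\cdot\xi\le0\}$. As in Step 3, $\partial_av\le0$ for $a\in\cC$, so $v$ depends only on $\zeta=-x\cdot\xi+it$. The function $(-v_t+i\partial_\xi v)\zeta^{-\gamma}$ is holomorphic. It is real on $\R\setminus\{0\}$ because $\cot\pi\gamma=-b\cdot\xi$. It is $O(|\zeta|^{-\gamma})$ at $0$ and $o(|\zeta|^2)$ at infinity. By reflection it is affine, so that
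$$v=-\im(a_0\zeta^{1+\gamma}+a_1\zeta^{2+\gamma}),\qquad a_0,a_1\in\R.$$
The inequality $Bv\le0$ for $\zeta>0$ gives $a_0,a_1\ge0$. The inequality $v\ge0$ for $\zeta<0$ gives $a_1\le0$.
\end{proof}

\subsection{Theorem \ref{slope}}\label{regular}
The constant $h\equiv1$ is called a \emph{weight} for $v$. If the family also satisfies, uniformly,
\begin{equation}\label{d2}
|\nabla v|+d\,|D^2v|\le Cd^{\alpha},
\end{equation}
then each $h=\tilde v-v\ge0$, with $\tilde v\ne v$ in the family, is called a weight as well. The bound \eqref{d2} will be proved below using only $h\equiv1$.

A difference $h=\tilde v-v$ solves a homogeneous linear equation with drift $|\mathbf c|\le Ct^{\alpha-1}$. At scale $r$ this bound becomes $Cr^\alpha t^{\alpha-1}$, so Lemma \ref{strip} applies. For a suitable oblique field, $\partial_\ell h=0$ on $T\setminus\Lambda$ and $\partial_\ell h\ge0$ on $T\cap\{h>0\}$. Write $H_x(r)=h(x,r)$. Harnack's inequality and Lemma \ref{strip}(a),(c) give
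\begin{equation}\label{H}
H_x(2r)\asymp H_x(r),\qquad H_x(r)\ge c\,rH_x(r_0),\qquad\sup_{Q_r(x)}h\le CH_x(r).
\end{equation}

\begin{lem}\label{close}
Let $\mu\in[\mu_0,2)$ and $\eta>0$. There is $m$ with the following property. Let $x\in\partial\Lambda$, let $h$ be a weight, and put $\Xi(r)=M_x(r)/(r^\mu H_x(r))$. If $2^mr\le r_0$ and $\Xi(2^ir)\le\Xi(r)$ for $1\le i\le m$, then $|v_{x,r}-P|\le\eta$ in $Q_8$ for a profile $P$ at $x$.
\end{lem}

\begin{proof}
Consider a sequence of such configurations with $m\to\infty$. Then $r\to0$, and along a subsequence the coefficients converge to frozen ones. By \eqref{H} and Lemma \ref{lip}, the normalized weights converge in $\{t>0\}$ to some $\bar h>0$, and $v_{x,r}\to\bar v$ with locally bounded gradients. Moreover,
$$\sup_{Q_R}|\bar v|\le CR^\mu\bar h(0,R)\le CR^{\mu+1}\qquad(R\ge1).$$
The hypothesis also gives $\limsup r^4/M_x(r)\le C2^{i(\mu-3)}$ for every $i$. Hence $\sup_{Q_1}|\bar v|=1$.

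By the divergence form in \eqref{v}, the traces of $\ell\cdot\nabla v_{x,r}$ converge weakly to the corresponding trace for $\bar v$. So $\bar v$ is a global solution. Near a point of $T$ where $\bar v>0$, the Schauder estimates show that $\bar h$ satisfies the frozen oblique condition. Thus Proposition \ref{liou} applies.

If $\bar v$ were not a profile, then $\bar v\le-ct$ near $0$. Lemma \ref{strip}(a), applied to $-v_{x,r}$ at a fixed small scale, would give $v_{x,r}=0$ on $T$ near $0$. This contradicts $x\in\partial\Lambda$.
\end{proof}

The radii $2^{-i}r_0$ will be called dyadic.

\begin{prop}\label{dich}
Let $x\in\partial\Lambda$. Then $M_x(r)\le Cr^{1+\alpha}$, and exactly one of the following holds.
\begin{enumerate}
\item[(i)] All limits of $v_{x,r}$ along dyadic $r\to0$ are profiles. Such points form a relatively open subset of $\partial\Lambda$.
\item[(ii)] For every $\mu\in[\mu_0,2)$ and every weight,
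\begin{equation}\label{key}
\frac{M_x(r)}{H_x(r)}\le C_\mu\Big(\frac rR\Big)^\mu\frac{M_x(R)}{H_x(R)}\qquad(0<r\le R\le r_0).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\mu$. Take $\eta$ so small that the conclusion of Lemma \ref{close} implies
\begin{equation}\label{half}
2^{-\mu}M_x(r)<M_x(r/2)\le2^{-1-\alpha}M_x(r),
\end{equation}
and let $m$ correspond to $\eta$. Call a dyadic $r\le2^{-m}r_0$ \emph{critical} if $M_x(2^ir)\le2^{i\mu}M_x(r)$ for $1\le i\le m$. If $r$ is critical, then \eqref{half} holds, so $r/2$ is critical too. Thus \eqref{half} holds at all smaller dyadic radii, and Lemma \ref{close} gives (i). At small radii the inequalities defining criticality are strict, so they persist at nearby points.

Suppose that no radius is critical. There is $\eta'>0$ such that $2^{-m}r$ is critical whenever $v_{x,r}$ is $\eta'$-close to a profile. So (i) fails. Let $m'$ correspond to $\eta'$ in Lemma \ref{close}. For every weight and every dyadic $r\le2^{-m'}r_0$ we must have
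$$\Xi(r)<\max_{1\le i\le m'}\Xi(2^ir).$$
By induction and \eqref{H}, $\Xi(r)\le C\Xi(R)$ for $r\le R$. This is \eqref{key}.

In either case the same induction, with $h\equiv1$, gives $M_x(r)\le Cr^\mu$ down to the largest critical radius, if there is one. Below that radius \eqref{half} applies. Hence $M_x(r)\le Cr^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
The bound $M_x(r)\le Cr^{1+\alpha}$ and the Schauder estimates at scale $d$ give \eqref{d2}. Hence $v$, $\phi$ and $p$ are $C^{1,\alpha}$. Case (ii) of Proposition \ref{dich}, with $h\equiv1$, gives case (ii) of the theorem.

Assume case (i) at $z'$, and let $\eta$ be small. By the preceding proof, there is an arbitrarily small dyadic $r_*$ with the following property. For $x\in\partial\Lambda$ near $z'$ and dyadic $r\le r_*$, one has $M_x(r)\ge r^{\mu_0}$, and $v_r=v_{x,r}$ is $\eta$-close to a profile, with direction $\omega_r$.

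For $\tau\in T$ with $|\tau|\le3$, the function $g=\partial_\tau v_r$ is bounded in $Q_4$ by Lemma \ref{lip}, and it vanishes on $\Lambda$. Differentiating the problem for $\Theta$ and using \eqref{d2} gives
\begin{equation}\label{der}
|L'g|\le Cr^{2-\mu_0}t^{\alpha-1},\qquad|\partial_{\ell'}g|\le Cr^{2-\mu_0}\ \text{ on }T\setminus\Lambda,
\end{equation}
where $L'$ and $\ell'$ are as in Lemma \ref{strip}. Let $|\tau|=1$ and $\tau\cdot\omega_r\ge\frac14$. Interior estimates give $g\ge c$ on $Q_4\cap\{t\ge\delta_0\}$. Lemma \ref{strip}(b) for $-g$ shows that $g^-$ is as small as we wish in $Q_2$, if first $\delta$ and then $\eta$ and $r_*$ are small. By Lemma \ref{strip}(a), $g>0$ in $Q_1$.

Put $\omega=\omega_{r_*}$. It follows that $\Lambda$ is a Lipschitz subgraph in the direction $\omega$ near $x$, and that $\omega_r\cdot\omega\ge\frac12$ for all $r\le r_*$.

Fix a unit vector $\tau\perp\omega$ in $T$. Let $I_r\subset[-1,1]$ be the closure of the range of $\partial_\tau v/\partial_\omega v$ on $Q_r(x)$, and write $I_{4r}=[a_-,a_+]$. The functions
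$$\partial_\tau v_r-a_-\partial_\omega v_r,\qquad a_+\partial_\omega v_r-\partial_\tau v_r$$
are non-negative in $Q_4$, satisfy \eqref{der}, and have sum $|I_{4r}|\partial_\omega v_r$. Suppose that $|I_{4r}|\ge C'r^{2-\mu_0}$ with $C'$ large. By Harnack's inequality, one of them is at least $c|I_{4r}|$ on $Q_2\cap\{t\ge\delta_0\}$. Subtract $c'|I_{4r}|\partial_\omega v_r$ from it, with $c'$ small, and apply Lemma \ref{strip}(a). This gives $|I_r|\le(1-c')|I_{4r}|$. Consequently $|I_r|\le Cr^\kappa$ for some $\kappa>0$.

Thus in $Q_r(x)$ the direction of $\nabla_xv$ is within $Cr^\kappa$ of a unit vector $\omega(x)$. By monotonicity, $\partial\Lambda\cap B'_r(x)$ lies within $Cr^{1+\kappa}$ of $x+\omega(x)^\perp$, uniformly for $x$ near $z'$. So $\partial\Lambda$ is $C^{1,\kappa}$. Finally $\omega_r\to\omega(x)$. Hence $v_{z',r}$ converges to the profile given by $\xi$, and $M_{z'}(r/2)/M_{z'}(r)\to2^{-1-\gamma}$. This gives the stated rate.
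\end{proof}

\begin{rem}\label{ex}
Let $|\omega|=1$ and $\omega_n>0$. The pair $p=\omega_n(-X\cdot\omega)^+$, $\chi=\one_{\{p>0\}}$ solves \eqref{dam} in every smooth $D$ containing $\{X\cdot\omega<0\}$. So $\Sigma$ can be any closed nowhere dense subset of a hyperplane.

Next, identify $\R^2$ with $\mathbb C$ so that $D$ is the upper half-plane and the positive real axis points down a face of slope $\beta$. Put $\gamma=\frac12-\frac\beta\pi$. The hodograph formula $p(\zeta-\zeta^{1+\gamma})=\cos\beta\,\im\zeta$, for small $\zeta$ with $\im\zeta>0$, defines a harmonic function satisfying \eqref{fb}. Hence $\alpha$ cannot exceed $\frac12-\frac\beta\pi$.
\end{rem}

\section{Generic regularity}\label{generic}

Both kinds of face are treated with the same criterion. Let $E\subset\R^{n-1}$ and $s:E\to\R$. Suppose that, along a sequence $r\to0$, the set $E$ is a finite union of sets $E_i$ of diameter at most $r$, with
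\begin{equation}\label{cover}
r^{n-3}\sum_i\diam s(E_i)\to0.
\end{equation}
Then almost every level set of $s$ is $\cH^{n-3}$-null. Indeed, its Hausdorff content is bounded by $Cr^{n-3}\sum_i\one_{I_i}$, where $I_i$ is the convex hull of $s(E_i)$.

\subsection{Sloping faces}
By Proposition \ref{c1}, \eqref{d2} and \eqref{rise}, the pairs $(z,s)$ with $z\in\Sigma^s$ sloping are covered by countably many classes of the following kind. The level $s$ ranges over a set $J$, and $z$ lies over a small ball $B'$ inside a fixed cylinder. The pressures $p^s$, $s\in J$, are uniformly Lipschitz there. The functions $v^s$ form a uniform family satisfying \eqref{d2}. For $s_0<s_1$ in $J$,
\begin{equation}\label{speed}
v^{s_0}\ge v^{s_1},\qquad(v^{s_0}-v^{s_1})(x,r_0)\ge c\,(s_1-s_0)\quad\text{for }x\in B'.
\end{equation}
To obtain the classes, take the cylinders, balls and constants to be rational. No measurability of $J$ is needed.

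Fix a class. Let $E\subset B'$ be the set of points at which case (ii) of Proposition \ref{dich} holds for some $v^s$, $s\in J$. Write $M^s_x$ for the quantity $M_x$ of $v^s$.

\begin{lem}\label{clean}
Let $s_0<s_1$ lie in $J$. Suppose that $x$ is degenerate for $v^{s_1}$ and that $\Lambda^{s_0}$ meets $\overline{B'_r(x)}$. Then $h=v^{s_0}-v^{s_1}$ satisfies, for $\mu\in[\mu_0,2)$ and $2r\le R\le r_0$,
\begin{equation}\label{cl1}
H_x(R)\le C_\mu(r/R)^\mu M^{s_1}_x(R).
\end{equation}
Moreover,
\begin{equation}\label{cl2}
s_1-s_0\le C_\mu r^\mu,\qquad s_1-s_0\le CM^{s_1}_x(2r)/r.
\end{equation}
\end{lem}

\begin{proof}
Let $M=M_x^{s_1}(2r)$. In $Q_{2r}(x)$ we have $v^{s_0}\ge-M$, and $v^{s_0}\ge cH_x(r)-M$ on $\{t=\delta_0r\}$. If $H_x(r)/M$ were large, Lemma \ref{strip}(a) for $v^{s_0}-M$ would give $v^{s_0}(\cdot,0)\ge M>0$ on $\overline{B'_r(x)}$. Hence $H_x(r)\le CM$. Together with \eqref{key} this gives \eqref{cl1}. Then \eqref{speed} and \eqref{H} give \eqref{cl2}.
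\end{proof}

In particular each $x\in E$ is degenerate for a single level $s(x)\in J$. From now on $M_x$ means $M_x^{s(x)}$.

\begin{lem}\label{drop}
There is $\eta>0$ with the following property. Let $\cQ$ be a cube of diameter $r\le\eta r_0$ in which $E\cap\cQ$ is $\eta r$-dense. Then $M_x(r)\le4^{-7/2}M_x(4r)$ for every $x\in E\cap\cQ$.
\end{lem}

\begin{proof}
Let $y\in E\cap\cQ$. Join $x$ to $y$ by a chain of at most $2/\eta$ points $x_i\in E\cap\cQ$, with steps at most $3\eta r$. Put $v_i=v^{s(x_i)}$ and $N_i=M_x^{s(x_i)}(4r)$. Apply \eqref{cl1} at whichever of $x_i$, $x_{i+1}$ has the higher level, and then use \eqref{H}. This gives
$$|N_{i+1}-N_i|\le\sup_{Q_{4r}(x)}|v_{i+1}-v_i|\le C\eta^{\mu_0}\max\{N_i,N_{i+1}\}.$$
Since $\mu_0>1$, summing along the chain yields
$$\sup_{Q_{4r}(x)}|v^{s(y)}-v^{s(x)}|\le C\eta^{\mu_0-1}M_x(4r).$$
Now use \eqref{key} at $y$ with $h\equiv1$. For $0<t\le r$,
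\begin{equation}\label{cauchy}
|v^{s(x)}(y,t)|\le C\big((t/r)^{\mu_0}+\eta^{\mu_0-1}\big)M_x(4r).
\end{equation}

Consider a sequence of configurations with $\eta\to0$. By Lemma \ref{lip}, the functions $v^{s(x)}((x,0)+r\,\cdot)/M_x(4r)$ subconverge uniformly in $Q_2$. The limit solves an elliptic equation with constant coefficients. By \eqref{cauchy} it is $O(t^{\mu_0})$ over a cube of diameter one. So it has zero Cauchy data there, and vanishes identically. Thus $\sup_{Q_r(x)}|v^{s(x)}|\le4^{-4}M_x(4r)$ if $\eta$ is small. Adding $r^4\le4^{-4}M_x(4r)$ proves the lemma.
\end{proof}

\begin{prop}\label{gs}
For almost every $s$, the degenerate points of $\Sigma^s$ form an $\cH^{n-3}$-null set.
\end{prop}

\begin{proof}
Subdivide a cube containing $E$ repeatedly into $4^{n-1}$ equal cubes. Let $r_j\asymp4^{-j}$ be the diameter in generation $j$. Fix $m$ with $4^{-m}\le\eta$. Call a cube \emph{porous} if one of its descendants $m$ generations later misses $E$. A cube of generation $j$ which meets $E$ is of the first kind if at least $j/10$ of its ancestors are porous. Otherwise it is of the second kind.

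There are at most $Cr_j^{-(n-1)+\sigma}$ cubes of the first kind, where $\sigma=\sigma(n,m)>0$. This is the usual count for mean porous sets (compare \cite{KR}). Each such cube has at least $j/(10m)-2$ porous ancestors whose generations are at most $j-m$ and lie in one residue class modulo $m$. For each residue class, distribute a unit mass equally among the descendants meeting $E$, $m$ generations at a time. For the appropriate class, the cube receives mass at least
$$c\,4^{-j(n-1)}\big(1-4^{-m(n-1)}\big)^{-j/(10m)},$$
and the count follows.

The number $\sigma$ is now fixed. Choose $\mu\in[\mu_0,2)$ with $\mu>2-\sigma$. By \eqref{cl2}, $\diam s(E\cap\cQ)\le Cr_j^\mu$ for every cube $\cQ$ of generation $j$.

Let $\cQ$ be of the second kind and $x\in E\cap\cQ$. Lemma \ref{drop} applies to at least $9j/10-C$ ancestors of $\cQ$. Hence $M_x(2r_j)\le Cr_j^{63/20}$, and \eqref{cl2} gives $\diam s(E\cap\cQ)\le Cr_j^{43/20}$. Altogether,
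$$r_j^{n-3}\sum_{\cQ}\diam s(E\cap\cQ)\le Cr_j^{\sigma+\mu-2}+Cr_j^{3/20}\to0.$$
This is \eqref{cover}. There are only countably many classes, so the proposition follows.
\end{proof}

\subsection{Overhanging faces}
Work in an admissible cylinder for an overhanging face, with $w$ as in Lemma \ref{bai}. Note that $\partial_nw=0$ on $S$. The following is an oblique version of \cite[Lemma 3.1]{In}, whose interior form goes back to Caffarelli.

\begin{lem}\label{mono}
There is $c_0>0$, depending only on $n$ and $\psi$, with the following property. Let $z\in S$ and $\lambda>0$. In $B_R(z)$, let $g$ be continuous on $\overline\Omega$ and $C^1$ on $\overline\Omega\setminus\overline\Gamma$, with
$$\Delta g\le\lambda/2\ \text{ in }\Omega,\qquad g\ge0\ \text{ on }\overline\Gamma,\qquad\partial_ng=0\ \text{ on }(\partial\Omega\cap S)\setminus\Sigma.$$
If $g-\lambda w\ge-c_0\lambda R^2$ in $\Omega\cap B_R(z)$, then $g\ge\lambda w$ in $\Omega\cap B_{R/2}(z)$.
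\end{lem}

\begin{proof}
Let $\sigma=x_n-\psi(x')$ and $Y\in\Omega\cap B_{R/2}(z)$. For small $c_1$, the function
$$g-\lambda w+c_1\lambda\big(|x'-y'|^2+(\sigma-\sigma(Y))^2\big)$$
is strictly superharmonic in $\Omega\cap B_R(z)$. It is non-negative on $\overline\Gamma$, and also on $\partial B_R(z)$ if $c_0$ is small. On the wetted face its derivative in the inward direction $e_n$ is non-positive. By Hopf's lemma it is non-negative. Evaluate it at $Y$.
\end{proof}

\begin{prop}\label{go}
For almost every $s$, the singular capped points of $\Sigma^s$ form an $\cH^{n-3}$-null set.
\end{prop}

\begin{proof}
By a countable decomposition, we may fix a cylinder and a set $J$ of levels for which it is admissible and the $p^s$ are uniformly Lipschitz. Put $W^s(x')=w^s(x',\psi(x'))$. Let $z$ be singular for $s\in J$. We claim that for all sufficiently small $r$,
\begin{equation}\label{cl3}
s'\in J\ \text{ and }\ W^{s'}(y')=0\text{ for some }|y'-z'|\le r\quad\Longrightarrow\quad s'-s\le r^{5/4}.
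\end{equation}
Suppose instead that $\delta=s'-s>r^{5/4}$. Write $w=w^s$, $\tilde w=w^{s'}$, $h=\tilde w-w$ and $\Omega=\Omega^s$. The constants below may depend on $z$ and $s$, but not on $s'$ or $r$.

For $a\in\R^{n-1}$, define the translation along the face and its generator by
$$u^a(X)=u\big(x'+a,\,x_n+\psi(x'+a)-\psi(x')\big),\qquad\cD_a=a\cdot\nabla'+(a\cdot\nabla\psi)\partial_n.$$
Both preserve the condition $\partial_nu=0$ on $S$. Their commutators with $\Delta$ involve only $\partial_nu$ and $\nabla\partial_nu$. Since the pressures are Lipschitz,
$$|\Delta\cD_aw|\le C|a|\ \text{ in }\Omega,\qquad\Delta\tilde w^a\le1+C|a|\ \text{ in }D.$$

The function $h\ge0$ is harmonic in $\Omega$. By \eqref{rise}, $h\ge c_\epsilon\delta$ on $\{w\ge\epsilon\}$ for each $\epsilon>0$. Apply Lemma \ref{mono} at a fixed scale, with $\lambda=c\delta$, to $h-\epsilon'\lambda\cD_\tau w$, where $|\tau|=1$ and $\epsilon'$ is small. This gives $h\ge c\delta|\cD_\tau w|$ in $D$ near $z$. The blow-ups of $w$ at $z$ are homogeneous quadratic polynomials in $x'$. So $\cD_{x'-z'}w=2w+o(R^2)$ in $B_{2R}(z)$. Taking $R=r^{1/3}$ and now $\lambda=c\delta/R$, we obtain
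$$h\ge\lambda w-o(1)\lambda R^2\quad\text{in }D\cap B_{2R}(z).$$

For $|a|\le3r$ and $|a_1|\le r^2$ consider
$$g=\tilde w^a-w-\cD_{a+a_1}w=h^a+(w^a-w-\cD_aw)-\cD_{a_1}w.$$
It satisfies the boundary conditions of Lemma \ref{mono}, and $\Delta g\le Cr$ in $\Omega$. Since $w\in C^{1,9/10}$ and $|\nabla w|\le CR$ in $B_{2R}(z)$,
$$g-\lambda w\ge-o(1)\lambda R^2-C\lambda rR-Cr^{19/10}\quad\text{in }\Omega\cap B_R(z).$$
Here $\lambda\ge cr^{11/12}$ and $\lambda R^2\ge cr^{19/12}$. So for small $r$ the lemma gives $g\ge0$ in $\Omega\cap B_{R/2}(z)$. Evaluating on $S$ with $a=y'-x'$ yields
$$(y'+a_1-x')\cdot\nabla W^s(x')\le0\qquad\text{for }|x'-z'|\le2r.$$
Thus $W^s$ vanishes on every segment from $z'$ to $B'_{r^2}(y')$. The dry set then has positive density at $z$. This contradiction proves \eqref{cl3}.

Fix a small $\eta>0$. The form of the blow-ups also shows that, for all small $r$, the set $\{W^s=0\}\cap\overline{B'_r(z')}$ lies within $\eta r$ of a hyperplane of $\R^{n-1}$. Let $E^j$ be the set of those $z'$, singular for some $s\in J$, for which this property and \eqref{cl3} hold for all $r\le1/j$. On $E^j$ the level is a well-defined function, and $|s(x')-s(y')|\le|x'-y'|^{5/4}$ at small distances.

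In a finite subset of $E^j$ of diameter $r\le1/j$, pick a point with the lowest level $s$. The whole subset lies in $\{W^s=0\}$, and hence within $\eta r$ of a hyperplane. It follows that each subset of $E^j$ of diameter $r$ is covered by $C\eta^{2-n}$ sets of diameter $\eta r$. If $\eta=\eta(n)$ is small, iteration covers $E^j$ by $Cr^{2-n-1/8}$ sets of diameter $r$. The left side of \eqref{cover} is then $O(r^{1/8})$. Taking the union over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{gs} and \ref{go}, the degenerate and the singular points form an $\cH^{n-3}$-null set for almost every $s$. If $n=3$, this set is empty. At every other sloping or capped point of $\Sigma^s$, Theorem \ref{slope}(i) or Theorem \ref{over} gives the conclusion.
\end{proof}

\end{document}
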